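\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Commutant lifting and optimal interpolation in subdiagonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak A$ be a subdiagonal algebra in an arbitrary von Neumann algebra $\mathcal M$. We prove a commutant lifting theorem for $\mathfrak A$. From it we obtain a necessary and sufficient condition for the equation $AX=B$, where $A$ and $B$ are matrices of any size over $\mathcal M$, to have a contractive solution with entries in $\mathfrak A$. As an application, the Toeplitz Corona theorem holds in every subdiagonal algebra, for any number of generators and with the optimal bound $\varepsilon^{-1}$. Ji proved this theorem for $N$ generators of a type 1 subdiagonal algebra in a $\sigma$-finite von Neumann algebra, with a bound of order $N\varepsilon^{-3}$.
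\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\dots,f_N\in H^{\infty}(\mathbb T)$. Carleson's Corona theorem \cite{car} provides $g_1,\dots,g_N\in H^{\infty}(\mathbb T)$ with $\sum_kf_kg_k=1$ as soon as $\sum_k|f_k(z)|$ is bounded away from zero on the open unit disc. Its operator-theoretic counterpart, the Toeplitz Corona theorem, reaches the same conclusion from the inequality
\begin{equation}\label{classical}
\sum_{k=1}^N\|T_{f_k}^*x\|^2\geq\varepsilon^2\|x\|^2,\qquad\forall x\in H^2(\mathbb T).
\end{equation}
Arveson \cite{arv2} derived it from an interpolation theorem for nest algebras. In its sharp form it says that \eqref{classical} holds exactly when there is a solution with $\sum_k|g_k|^2\leq\varepsilon^{-2}$ (cf.\ \cite{sch}). This is a case of Leech's factorization theorem \cite{leech}, and it follows from the commutant lifting theorem of Sarason \cite{sar} and Sz.-Nagy and Foias \cite{nf}. For nest algebras in $\mathcal B(\mathcal H)$, lifting theorems are given in \cite{bg,pp} and sharp interpolation theorems in \cite{kmt}.

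The subdiagonal algebras of Arveson \cite{arv1} include both $H^{\infty}(\mathbb T)$ and the algebras of atomic nests, so one may ask whether these theorems hold for all of them. Marsalli \cite{mar} proved a commutant lifting theorem and Nehari's theorem on the $H^2$ space of a finite subdiagonal algebra. Prunaru \cite{pru} obtained the Nehari distance formula in the $\sigma$-finite case. The closest work to ours is that of Ji \cite{ji1}, who treats the equation
\begin{equation}\label{bezout}
\sum_kB_kA_k=I
\end{equation}
for $N$ given elements $A_k$ of a subdiagonal algebra $\mathfrak A$ in a $\sigma$-finite von Neumann algebra. He gives a solvability criterion when $\mathfrak A$ has the universal factorization property \cite[Theorem 2.3]{ji1}. He also proves the Toeplitz Corona theorem when $\mathfrak A$ is of type 1, that is, when it is the analytic algebra of a periodic flow \cite[Theorems 4.8 and 5.3]{ji1}. With the normalization $\max_k\|A_k\|=1$, his solutions satisfy $\|B_k\|\leq4N\varepsilon^{-3}$. We remove all of these restrictions and determine the least norm of a solution. We first fix the notation.

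Let $\mathcal M$ be any von Neumann algebra, $\mathfrak A\subseteq\mathcal M$ a $\sigma$-weakly closed unital subalgebra, and $\Phi$ a faithful normal conditional expectation of $\mathcal M$ onto $\mathfrak D=\mathfrak A\cap\mathfrak A^*$. We call $\mathfrak A$ \emph{subdiagonal} with respect to $\Phi$ if

(i) $\Phi(AB)=\Phi(A)\Phi(B)$ for all $A,B\in\mathfrak A$, and

(ii) the $\sigma$-weak closure of $\mathfrak A+\mathfrak A^*$ is $\mathcal M$.

\noindent These conditions are assumed throughout, and we write $\mathfrak A_0=\mathfrak A\cap\ker\Phi$. They are inherited by $\mathfrak A^*\subseteq\mathcal M$, by the opposite algebra $\mathfrak A^{\rm op}\subseteq\mathcal M^{\rm op}$, by $M_n(\mathfrak A)\subseteq M_n(\mathcal M)$, and by $E\mathfrak AE\subseteq E\mathcal ME$ for a projection $E\in\mathfrak D$. The algebra $\mathfrak A$ is \emph{maximal} if no larger algebra is subdiagonal with respect to $\Phi$. It is \emph{finite} if $\Phi$ preserves a faithful normal finite trace. It has the \emph{universal factorization property} if each invertible element of $\mathcal M$ has the form $UC$ with $U\in\mathcal M$ unitary and $C,C^{-1}\in\mathfrak A$.

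Let $L^2(\mathcal M)$ be Haagerup's $L^2$ space \cite{ter}, with the left and right actions $L_Tx=Tx$ and $R_Tx=xT$. These actions are commutants of each other, and we identify $T$ with $L_T$. Every normal functional on $\mathcal M$ has the form $T\mapsto\langle Tx,y\rangle$ with $x,y\in L^2(\mathcal M)$. We write $[S]$ for the closed linear span of a set $S$. Let $L^2(\mathfrak D)\subseteq L^2(\mathcal M)$ be the closed span of the square roots of the densities of the normal states $\omega$ with $\omega=\omega\circ\Phi$. It is a self-adjoint $\mathfrak D$-bimodule, and
\begin{equation}\label{standard}
\begin{gathered}
{}[\mathcal ML^2(\mathfrak D)]=[L^2(\mathfrak D)\mathcal M]=L^2(\mathcal M),\\
\langle Tc,d\rangle=\langle\Phi(T)c,d\rangle,\qquad\forall T\in\mathcal M,\ \forall c,d\in L^2(\mathfrak D).
\end{gathered}
\end{equation}
Put $H^2=[\mathfrak AL^2(\mathfrak D)]$ and $H_0^2=[\mathfrak A_0L^2(\mathfrak D)]$, and denote the projections onto them by $P_0$ and $P_1$ respectively. If there is a faithful normal state $\varphi=\varphi\circ\Phi$, with density $h_0$, then $L^2(\mathfrak D)=[\mathfrak Dh_0^{1/2}]$ and these are the spaces used in \cite{ji1}. For $A\in\mathcal M$, the left and right Toeplitz operators on $H^2$ are $T_Ax=P_0(Ax)$ and $t_Ax=P_0(xA)$. A closed subspace $\mathfrak M$ is \emph{left} (resp.\ \emph{right}) \emph{invariant} if $\mathfrak A\mathfrak M\subseteq\mathfrak M$ (resp.\ $\mathfrak M\mathfrak A\subseteq\mathfrak M$). By a representation we mean a unital normal $*$-representation.

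Our main result, Theorem \ref{corona}, concerns any family $\{A_k\}\subseteq\mathfrak A$ for which $\sum_kA_k^*A_k$ is bounded. It states that
\[
\sum_k\|t_{A_k}^*x\|^2\geq\varepsilon^2\|x\|^2,\qquad\forall x\in H^2,
\]
if and only if \eqref{bezout} has a solution in $\mathfrak A$ with $\|\sum_kB_kB_k^*\|^{1/2}\leq\varepsilon^{-1}$.

Section 2 collects the facts about $H^2$ that we need, without assuming $\sigma$-finiteness. In Section 3 we prove the commutant lifting theorem for all subdiagonal algebras (Theorem \ref{clt}). Although factorization may fail in $\mathfrak A$, it holds in every corner of finite trace of the crossed product of $\mathfrak A$ by a modular group. This is enough to lift in the crossed product, and a fixed point of the dual action is then a lifting for $\mathfrak A$. The use of a modular crossed product to reach finite subdiagonal algebras goes back to Xu \cite{xu} (see also \cite{lx}), who worked with Haagerup's reduction theorem; we use the continuous core instead. In Section 4 we solve $AX=B$ and $XA=B$ over $\mathfrak A$ with optimal norm. Section 5 applies this to arbitrary nests in von Neumann algebras, and Section 6 contains the Corona theorem.

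\section{Hardy spaces in general von Neumann algebras}

The results of this section are preparatory and essentially known. By (i), (ii) and \eqref{standard},
\begin{equation}\label{decomp}
L^2(\mathcal M)=H_0^2\oplus L^2(\mathfrak D)\oplus[\mathfrak A_0^*L^2(\mathfrak D)],\qquad H^2=H_0^2\oplus L^2(\mathfrak D).
\end{equation}
Maximality of subdiagonal algebras was proved by Exel \cite{exel} in the finite case, by Xu \cite{xu} under modular invariance, and recently by Ji \cite{ji2} in general. For completeness we include a proof, in the form in which the result will be used.

\begin{lemma}\label{maximal}
Let $T\in\mathcal M$. If $\Phi(T\mathfrak A_0)=\{0\}$ or $\Phi(\mathfrak A_0T)=\{0\}$, then $T\in\mathfrak A$. In particular, $\mathfrak A$ is maximal.
\end{lemma}

\begin{proof}
The second case is the first one for $T^*$ and $\mathfrak A^*$, so assume that $\Phi(T\mathfrak A_0)=\{0\}$. Let $\mathfrak M\subseteq L^2(\mathcal M)$ be left invariant and let $Q$ be the projection onto $\mathfrak M^{\perp}$. We show that $T\mathfrak M\subseteq\mathfrak M$.

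Fix $d\in L^2(\mathfrak D)$, $S\in\mathcal M$ and $r>0$. In $L^2(\mathcal M)\oplus L^2(\mathcal M)$, with the diagonal left action, put
\[
v=dS\oplus rd,\qquad\mathfrak N=\{(m+yS)\oplus ry: m\in\mathfrak M,\ y\in H_0^2\}.
\]
The subspace $\mathfrak N$ is closed and left invariant, and it contains $\mathfrak A_0v$. Let $w=w_1\oplus w_2$ be the projection of $v$ onto $\mathfrak N^{\perp}$. Since $w\in v+\mathfrak N$, we have $\mathfrak A_0w\subseteq\mathfrak N$. Thus the positive normal functional $\omega=\langle\,\cdot\,w,w\rangle$ vanishes on $\mathfrak A_0+\mathfrak A_0^*$, and (ii) gives $\omega=\omega\circ\Phi$. It follows that
\[
[\mathcal Mw]=[\mathfrak A_0w]\oplus[\mathfrak A^*w].
\]
For $A\in\mathfrak A_0$ we have $\langle Aw,T^*w\rangle=\omega(\Phi(TA))=0$. Hence $T^*w\in[\mathfrak A^*w]\subseteq\mathfrak N^{\perp}$. As $\mathfrak M\oplus0\subseteq\mathfrak N$, the vector $w_1$ is orthogonal to both $\mathfrak M$ and $T\mathfrak M$.

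Write $w=(m+(d+y)S)\oplus r(d+y)$ with $m\in\mathfrak M$ and $y\in H_0^2$. Then $w_1=Qw_1=Q((d+y)S)$, and
\[
r^2(\|d\|^2+\|y\|^2)\leq\|w\|^2\leq\|v\|^2=\|dS\|^2+r^2\|d\|^2.
\]
Thus $\|y\|\leq\|dS\|/r$. Letting $r\to\infty$, we get $Q(dS)\perp T\mathfrak M$. The vectors $dS$ span a dense subspace of $L^2(\mathcal M)$, so $T\mathfrak M\subseteq\mathfrak M$.

Now suppose that a normal functional $\langle\,\cdot\,x,z\rangle$ annihilates $\mathfrak A$. Then $Tx\in[\mathfrak Ax]$ and $z\perp[\mathfrak Ax]$, so the functional annihilates $T$. Since $\mathfrak A$ is $\sigma$-weakly closed, $T\in\mathfrak A$. Finally, every element $T$ of a subdiagonal algebra with respect to $\Phi$ that contains $\mathfrak A$ satisfies $\Phi(T\mathfrak A_0)=\{0\}$. Hence $\mathfrak A$ is maximal.
\end{proof}

Choose a maximal family of normal states $\varphi_i=\varphi_i\circ\Phi$ with mutually orthogonal supports $E_i$. Then $E_i\in\mathfrak D$ and $\sum_iE_i=I$. Thus $\varphi=\sum_i\varphi_i$ is a faithful normal weight which is semifinite on $\mathfrak D$ and satisfies $\varphi\circ\Phi=\varphi$. Its modular group $\{\sigma_t:t\in\mathbb R\}$ commutes with $\Phi$ (cf.\ \cite[Chapter IX]{tak}). In the $\sigma$-finite case, the next lemma and its proof are due to Ji, Ohwada and Saito \cite{jos}.

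\begin{lemma}\label{modular}
We have $\sigma_t(\mathfrak A)=\mathfrak A$ for all $t\in\mathbb R$, and $(H_0^2)^*=[\mathfrak A_0^*L^2(\mathfrak D)]$.
\end{lemma}

\begin{proof}
Assume first that $\varphi$ is finite, with density $h_0$. Let $S=J\Delta^{1/2}$ be the closure of the map $Th_0^{1/2}\mapsto T^*h_0^{1/2}$, so that $Jx=x^*$. Let $P_+$ and $P_-$ be the projections onto $[\mathfrak A_0h_0^{1/2}]$ and $[\mathfrak A_0^*h_0^{1/2}]$. The convex set $\mathfrak A+\mathfrak A^*$ is $\sigma$-strongly$^*$ dense in $\mathcal M$, so $(\mathfrak A+\mathfrak A^*)h_0^{1/2}$ is a core for $S$. By \eqref{decomp}, both $P_+$ and $P_-$ preserve this core, and $P_{\mp}S=SP_{\pm}$ on it. Hence $P_{\mp}S\subseteq SP_{\pm}$ and $P_{\pm}S^*\subseteq S^*P_{\mp}$. It follows that $P_{\pm}$ commute with $\Delta=S^*S$, and then that $JP_+=P_-J$. This is the second assertion. Moreover, for $A\in\mathfrak A$ the vector $\sigma_t(A)h_0^{1/2}=\Delta^{it}Ah_0^{1/2}$ is annihilated by $P_-$. Therefore $\varphi(D\Phi(B\sigma_t(A)))=0$ for all $D\in\mathfrak D$ and $B\in\mathfrak A_0$. Thus $\Phi(\mathfrak A_0\sigma_t(A))=\{0\}$, and $\sigma_t(A)\in\mathfrak A$ by Lemma \ref{maximal}.

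In general, let $E$ run through the finite sums of the $E_i$. Each $E$ lies in the centralizer of $\varphi$, so $\sigma_t$ restricts to the modular group of the finite functional $\varphi|_{E\mathcal ME}$. We also have $L^2(E\mathcal ME)=EL^2(\mathcal M)E$ and $L^2(E\mathfrak DE)=EL^2(\mathfrak D)E$. The first case, applied to $E\mathfrak AE$, gives
\[
\sigma_t(EAE)\in\mathfrak A,\qquad\big((EBE)(EdE)\big)^*\in[\mathfrak A_0^*L^2(\mathfrak D)]
\]
for $A\in\mathfrak A$, $B\in\mathfrak A_0$ and $d\in L^2(\mathfrak D)$. Letting $E\uparrow I$, we obtain $\sigma_t(\mathfrak A)\subseteq\mathfrak A$ for all $t$ and $(H_0^2)^*\subseteq[\mathfrak A_0^*L^2(\mathfrak D)]$. The reverse of the last inclusion follows by applying it to $\mathfrak A^*$.
\end{proof}

Consequently $H^2$ and $H_0^2$ are both left and right invariant, and
\begin{equation}\label{adjoint}
(P_0x)^*=(I-P_1)x^*,\qquad\forall x\in L^2(\mathcal M).
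\end{equation}
When $\mathfrak A$ is replaced by $\mathfrak A^*$, the pair $(P_0,P_1)$ is replaced by $(I-P_1,I-P_0)$. We also have the following criterion (cf.\ \cite[Theorem 2.2]{js}).

\begin{corollary}\label{criterion}
If $T\in\mathcal M$ and either $TH^2\subseteq H^2$ or $TH_0^2\subseteq H_0^2$, then $T\in\mathfrak A$.
\end{corollary}

\begin{proof}
Let $A\in\mathfrak A_0$ and $c,d\in L^2(\mathfrak D)$. In the first case $\langle\Phi(AT)c,d\rangle=\langle Tc,A^*d\rangle=0$. In the second case $\langle\Phi(TA)c,d\rangle=\langle TAc,d\rangle=0$. Since $\mathfrak D$ acts faithfully on $L^2(\mathfrak D)$, Lemma \ref{maximal} applies.
\end{proof}

\section{Subdiagonal algebras have the commutant lifting property}

Let $\pi_1$ and $\pi_2$ be representations of $\mathcal M$ on $\mathcal H_1$ and $\mathcal H_2$. An \emph{intertwiner} is a bounded operator $X:\mathcal H_1\to\mathcal H_2$ such that $X\pi_1(T)=\pi_2(T)X$ for all $T\in\mathcal M$.

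\begin{definition}\label{hankel}
Let $\mathfrak M_j\subseteq\mathcal H_j$ be closed subspaces. A bounded operator $\Gamma:\mathfrak M_1\to\mathfrak M_2$ is \emph{$\mathfrak A$-Hankel} if, for every $A\in\mathfrak A$, we have $\pi_1(A)\mathfrak M_1\subseteq\mathfrak M_1$, $\pi_2(A)^*\mathfrak M_2\subseteq\mathfrak M_2$ and
\begin{equation}\label{hankelrel}
\langle\Gamma\pi_1(A)x,y\rangle=\langle\Gamma x,\pi_2(A)^*y\rangle,\qquad\forall x\in\mathfrak M_1,\ \forall y\in\mathfrak M_2.
\end{equation}
A \emph{lifting} of $\Gamma$ is an intertwiner $X$ such that $Xx-\Gamma x\perp\mathfrak M_2$ for all $x\in\mathfrak M_1$.
\end{definition}

Every lifting has norm at least $\|\Gamma\|$. We shall find one of norm exactly $\|\Gamma\|$, first by a duality argument in the spirit of \cite{sar} in the tracial case. The following lemma is one half of Alberti's formula for the transition probability \cite{alb}.

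\begin{lemma}\label{alberti}
Let $x\in\mathcal H_1$ and $y\in\mathcal H_2$, and let $s$ be the supremum of $|\langle Xx,y\rangle|$ over all contractive intertwiners $X$. Then
\[
\inf_W\ \langle\pi_1(W)x,x\rangle\,\langle\pi_2(W^{-1})y,y\rangle\leq s^2,
\]
where $W$ runs through the positive invertible elements of $\mathcal M$.
\end{lemma}

\begin{proof}
Let $\delta>0$, $\pi=\pi_1\oplus\pi_2$ and $z=x\oplus\delta y$. Denote the corresponding vector functionals on $\mathcal M$ by $\omega_x$, $\omega_y$ and $\omega_z$. Then $\omega_x\leq\omega_z$ and $\omega_y\leq\delta^{-2}\omega_z$. By Sakai's Radon--Nikodym theorem \cite[Theorem 1.24.3]{sak}, there is a positive $K\in\mathcal M$ with $\omega_y(T)=\omega_z(KTK)$ for all $T\in\mathcal M$. The map $\pi_2(T)y\mapsto\pi(TK)z$ is therefore isometric. Extend it by continuity, and by zero on $[\pi_2(\mathcal M)y]^{\perp}$. This gives a contraction $V=(V_1,V_2):\mathcal H_2\to\mathcal H_1\oplus\mathcal H_2$ which intertwines $\pi_2$ and $\pi$. Since $V_1^*$ is a contractive intertwiner,
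\[
\omega_z(K)=\langle z,Vy\rangle=\langle V_1^*x,y\rangle+\delta\langle y,V_2y\rangle\leq s+\delta\|y\|^2.
\]
For $W=K+\delta I$ we have
\[
\omega_x(W)\leq\omega_z(K)+\delta\|x\|^2,\qquad\omega_y(W^{-1})=\omega_z(K^2(K+\delta I)^{-1})\leq\omega_z(K).
\]
Now let $\delta\to0$.
\end{proof}

We use Arveson's factorization theorem \cite[Theorem 4.2.1]{arv1}: \emph{a finite maximal subdiagonal algebra has the universal factorization property.} In such an algebra, every positive invertible element of the ambient von Neumann algebra therefore equals $C^*C$ with $C$ and $C^{-1}$ in the algebra.

\begin{proposition}\label{semifinite}
Suppose that $\mathcal M$ has a faithful normal semifinite trace $\tau$ with $\tau\circ\Phi=\tau$. Then every $\mathfrak A$-Hankel contraction has a contractive lifting.
\end{proposition}

\begin{proof}
Let $\Gamma:\mathfrak M_1\to\mathfrak M_2$ be such a contraction. The compressions to $\mathcal B(\mathfrak M_1,\mathfrak M_2)$ of the contractive intertwiners form a convex balanced set, which is compact in the weak operator topology. By the Hahn--Banach theorem, $\Gamma$ belongs to this set provided that
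\begin{equation}\label{dual}
\Big|\sum_{i=1}^n\langle\Gamma x_i,y_i\rangle\Big|\leq\sup_X\Big|\sum_{i=1}^n\langle Xx_i,y_i\rangle\Big|
\end{equation}
for all $n\geq1$, $x_i\in\mathfrak M_1$ and $y_i\in\mathfrak M_2$, where $X$ runs through the contractive intertwiners. Let $M_n(\mathcal M)$ act on $\mathcal H_1^n$ and $\mathcal H_2^n$. The intertwiners of these representations are the operators $X\oplus\cdots\oplus X$, and $\Gamma\oplus\cdots\oplus\Gamma$ is $M_n(\mathfrak A)$-Hankel. The algebra $M_n(\mathfrak A)$ satisfies the hypothesis of the proposition. Hence it suffices to prove \eqref{dual} for $n=1$, with $x=x_1$ and $y=y_1$.

Since $\tau\circ\Phi=\tau$, the trace is semifinite on $\mathfrak D$. Thus the projections $E\in\mathfrak D$ with $\tau(E)<\infty$ form a net increasing to $I$. Each $E\mathfrak AE$ is a finite subdiagonal algebra in $E\mathcal ME$, and it is maximal by Lemma \ref{maximal}. Let $W\in\mathcal M$ be positive and invertible. We factor $EWE$ in $E\mathfrak AE$ and add $I-E$ to the factor. This gives $C\in\mathfrak A$ with $C^{-1}\in\mathfrak A$ and
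\[
C^*C=W_E:=EWE+(I-E).
\]
By \eqref{hankelrel}, applied to $C^{-1}$ and the vector $\pi_1(C)x$,
\[
|\langle\Gamma x,y\rangle|^2=|\langle\Gamma\pi_1(C)x,\pi_2(C^{-1})^*y\rangle|^2\leq\langle\pi_1(W_E)x,x\rangle\,\langle\pi_2(W_E^{-1})y,y\rangle.
\]
The nets $(W_E)$ and $(W_E^{-1})$ are bounded, and $W_E\to W$ strongly. Hence $W_E^{-1}=W^{-1}+W_E^{-1}(W-W_E)W^{-1}\to W^{-1}$ strongly as well. By normality of $\pi_1$ and $\pi_2$,
\[
|\langle\Gamma x,y\rangle|^2\leq\langle\pi_1(W)x,x\rangle\,\langle\pi_2(W^{-1})y,y\rangle.
\]
As $W$ is arbitrary, Lemma \ref{alberti} gives \eqref{dual}.
\end{proof}

We return to a general $\mathcal M$, acting on a Hilbert space $\mathcal H$, with the weight $\varphi$ of Section 2. For $T\in\mathcal M$ and $t\in\mathbb R$, define operators on $L^2(\mathbb R,\mathcal H)$ by
\[
(\iota(T)\xi)(s)=\sigma_{-s}(T)\xi(s),\qquad(\lambda_t\xi)(s)=\xi(s-t),\qquad(\mu_t\xi)(s)=e^{-its}\xi(s).
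\]
We use the symbols $\lambda_t$ and $\mu_t$ also for functions with values in other Hilbert spaces. Note that $\lambda_t\iota(T)\lambda_t^*=\iota(\sigma_t(T))$. Let $\widetilde{\mathcal M}$, $\widetilde{\mathfrak A}$ and $\widetilde{\mathfrak D}$ be the $\sigma$-weakly closed spans of the operators $\iota(T)\lambda_t$ with $T$ in $\mathcal M$, $\mathfrak A$ and $\mathfrak D$ respectively. Then
\[
\widetilde{\mathcal M}=\mathcal M\rtimes_{\sigma}\mathbb R\subseteq\mathcal M\,\overline{\otimes}\,\mathcal B(L^2(\mathbb R))
\]
is the continuous core of $\mathcal M$, and $\theta_t={\rm Ad}\,\mu_t$ is the dual action.

\begin{lemma}\label{core}
The algebra $\widetilde{\mathfrak A}$ is subdiagonal in $\widetilde{\mathcal M}$ with respect to a conditional expectation $\widetilde\Phi$ which preserves a faithful normal semifinite trace.
\end{lemma}

\begin{proof}
Let $\widetilde\Phi$ be the restriction of $\Phi\,\overline{\otimes}\,{\rm id}$ to $\widetilde{\mathcal M}$. Since $\Phi$ commutes with $\sigma_t$, we have $\widetilde\Phi(\iota(T)\lambda_t)=\iota(\Phi(T))\lambda_t$. Thus $\widetilde\Phi$ is a faithful normal conditional expectation onto $\widetilde{\mathfrak D}$. Lemma \ref{modular} and the identity
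\[
\iota(A)\lambda_s\,\iota(B)\lambda_t=\iota(A\sigma_s(B))\lambda_{s+t}
\]
show that $\widetilde{\mathfrak A}$ is an algebra and, by separate $\sigma$-weak continuity of the product, that $\widetilde\Phi$ is multiplicative on it. The space $\widetilde{\mathfrak A}+\widetilde{\mathfrak A}^*$ contains $\iota(\mathfrak A+\mathfrak A^*)\lambda_t$ for every $t$, so it is $\sigma$-weakly dense in $\widetilde{\mathcal M}$. If $Z\in\widetilde{\mathfrak A}\cap\widetilde{\mathfrak A}^*$ and $Y=Z-\widetilde\Phi(Z)$, then $\widetilde\Phi(Y^*Y)=\widetilde\Phi(Y^*)\widetilde\Phi(Y)=0$, and so $Y=0$. Hence $\widetilde{\mathfrak A}\cap\widetilde{\mathfrak A}^*=\widetilde{\mathfrak D}$.

Let $h$ be the positive nonsingular operator with $h^{it}=\lambda_t$. It is affiliated with $\widetilde{\mathfrak D}$. The dual weight $\widetilde\varphi$ and the canonical trace $\tau$ of $\widetilde{\mathcal M}$ are given, for $Z\geq0$, by
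\[
\widetilde\varphi(Z)=\varphi\circ\iota^{-1}\Big(\int_{\mathbb R}\theta_t(Z)\,dt\Big),\qquad\tau(Z)=\lim_{\delta\downarrow0}\widetilde\varphi\big((h+\delta)^{-1/2}Z(h+\delta)^{-1/2}\big)
\]
(cf.\ \cite[Chapters X and XII]{tak} and \cite{ter}). Since $\widetilde\Phi$ commutes with $\theta_t$ and $\varphi\circ\Phi=\varphi$, we have $\widetilde\varphi\circ\widetilde\Phi=\widetilde\varphi$. Since $(h+\delta)^{-1/2}\in\widetilde{\mathfrak D}$, it follows that $\tau\circ\widetilde\Phi=\tau$.
\end{proof}

\begin{theorem}\label{clt}
Let $\mathfrak A$ be a subdiagonal algebra in a von Neumann algebra $\mathcal M$, and let $\pi_1,\pi_2$ be representations of $\mathcal M$. Then every $\mathfrak A$-Hankel operator $\Gamma$ has a lifting $X$ with $\|X\|=\|\Gamma\|$.
\end{theorem}

\begin{proof}
We may assume that $\|\Gamma\|=1$. Let $\widetilde\pi_j$ be the restriction of $\pi_j\,\overline{\otimes}\,{\rm id}$ to $\widetilde{\mathcal M}$. This is a representation on $\mathcal H_j\otimes L^2(\mathbb R)=L^2(\mathbb R,\mathcal H_j)$ with
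\[
(\widetilde\pi_j(\iota(T))\xi)(s)=\pi_j(\sigma_{-s}(T))\xi(s),\qquad\widetilde\pi_j(\lambda_t)=\lambda_t.
\]
Consider $\widetilde\Gamma=\Gamma\otimes I:L^2(\mathbb R,\mathfrak M_1)\to L^2(\mathbb R,\mathfrak M_2)$. The elements of $\widetilde{\mathcal M}$ which satisfy the three conditions of Definition \ref{hankel} for $\widetilde\Gamma$ form a $\sigma$-weakly closed algebra. This algebra contains every $\lambda_t$. It also contains $\iota(\mathfrak A)$, since $\sigma_{-s}(\mathfrak A)=\mathfrak A$ for all $s$. Hence $\widetilde\Gamma$ is $\widetilde{\mathfrak A}$-Hankel.

Let $\mathcal K$ be the set of contractive liftings of $\widetilde\Gamma$. It is nonempty by Lemma \ref{core} and Proposition \ref{semifinite}. It is also convex, and compact in the weak operator topology. The unitary $\mu_t$ commutes with $\widetilde\pi_j(\iota(\mathcal M))$, reduces $L^2(\mathbb R,\mathfrak M_j)$, and satisfies $\mu_t\widetilde\Gamma=\widetilde\Gamma\mu_t$ and $\mu_t\lambda_s\mu_t^*=e^{-its}\lambda_s$. Therefore the commuting continuous affine maps $Y\mapsto\mu_tY\mu_t^*$ leave $\mathcal K$ invariant. By the Markov--Kakutani theorem they have a common fixed point $Y\in\mathcal K$.

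Now $Y$ commutes with all $\lambda_t$ and all $\mu_t$, and these operators generate $\mathcal B(L^2(\mathbb R))$. Hence $Y=X\otimes I$ for a contraction $X:\mathcal H_1\to\mathcal H_2$, whose compression to $\mathcal B(\mathfrak M_1,\mathfrak M_2)$ is $\Gamma$. For $T\in\mathcal M$, the relation $Y\widetilde\pi_1(\iota(T))=\widetilde\pi_2(\iota(T))Y$ gives
\[
\int_{\mathbb R}\big\langle\big(X\pi_1(\sigma_{-s}(T))-\pi_2(\sigma_{-s}(T))X\big)x,y\big\rangle\,|f(s)|^2\,ds=0
\]
for all $x\in\mathcal H_1$, $y\in\mathcal H_2$ and $f\in L^2(\mathbb R)$. The inner product is a bounded continuous function of $s$, so it vanishes at $s=0$. Thus $X$ is an intertwiner.
\end{proof}

Applying the theorem to $\mathfrak A^{\rm op}$ and the right action on $L^2(\mathcal M)$, we obtain the theorems of Nehari and Sarason for every subdiagonal algebra.

\begin{corollary}\label{nehari}
Let $\mathfrak M\subseteq L^2(\mathcal M)$ be right invariant, and let $Q$ be the projection onto $\mathfrak M^{\perp}$. Suppose that $\Gamma:H^2\to\mathfrak M^{\perp}$ is bounded and that $\Gamma(xA)=Q((\Gamma x)A)$ for all $x\in H^2$ and $A\in\mathfrak A$. Then $\Gamma=QL_X|_{H^2}$ for some $X\in\mathcal M$ with $\|X\|=\|\Gamma\|$. If $\mathfrak M$ and the range of $\Gamma$ are contained in $H^2$, then $X\in\mathfrak A$.
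\end{corollary}

\begin{proof}
The intertwiners of the right action are the operators $L_X$, so Theorem \ref{clt} gives the first assertion. Under the additional hypothesis, $Xx\in\Gamma x+\mathfrak M\subseteq H^2$ for $x\in H^2$, and Corollary \ref{criterion} applies.
\end{proof}

Taking $\mathfrak M=H^2$ and $\Gamma=(I-P_0)T|_{H^2}$ recovers Prunaru's formula ${\rm dist}(T,\mathfrak A)=\|(I-P_0)TP_0\|$ from \cite{pru}.

\section{Interpolation without the universal factorization property}

In this section and the next, $l$, $m$ and $n$ are arbitrary cardinals. Let $M_{m,n}(\mathcal M)$ be the space of $m\times n$ matrices over $\mathcal M$ that act boundedly from the Hilbert direct sum $L^2(\mathcal M)^n$ to $L^2(\mathcal M)^m$. These are exactly the bounded operators which commute with the right action of $\mathcal M$. We write $M_{m,n}(\mathfrak A)$ for those with entries in $\mathfrak A$. The projections $P_0$ and $P_1$, and the elements of $\mathcal M$, act coordinatewise on direct sums.

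We recall Douglas' lemma \cite{dou}. If $V$ and $W$ are bounded operators into the same Hilbert space and $WW^*\leq VV^*$, then $W=VZ$ for a unique bounded operator $Z$ with range in $(\ker V)^{\perp}$, and $\|Z\|\leq1$. If $V$ and $W$ are matrices over $\mathcal M$, then so is $Z$, because by uniqueness it commutes with right multiplication by unitaries.

The first result is a tangential interpolation theorem of Nevanlinna--Pick type. The passage from lifting to interpolation follows the classical pattern.

\begin{proposition}\label{pick}
Let $A\in M_{l,m}(\mathcal M)$, $B\in M_{l,n}(\mathcal M)$ and $P\in\{P_0,P_1\}$. Let $\mathfrak N\subseteq L^2(\mathcal M)^l$ be right invariant, and let $Q$ be the projection onto $\mathfrak N^{\perp}$. Then there is a contraction $X\in M_{m,n}(\mathfrak A)$ with $Q(AX-B)P=0$ if and only if
\begin{equation}\label{pickineq}
QBPB^*Q\leq QAPA^*Q.
\end{equation}
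\end{proposition}

\begin{proof}
If $X$ exists, then $XP=PXP$. Hence $QBP=(QAP)(XP)$, which gives \eqref{pickineq}.

Conversely, assume \eqref{pickineq}, and put
\[
\mathfrak M_1=PL^2(\mathcal M)^n,\qquad\mathfrak K=\{x\in PL^2(\mathcal M)^m:Ax\in\mathfrak N\},\qquad\mathfrak M_2=L^2(\mathcal M)^m\ominus\mathfrak K.
\]
Both $\mathfrak M_1$ and $\mathfrak K$ are right invariant. Apply Douglas' lemma to the restrictions of $QA$ to $PL^2(\mathcal M)^m$ and of $QB$ to $\mathfrak M_1$. We get a contraction $\Gamma:\mathfrak M_1\to PL^2(\mathcal M)^m\ominus\mathfrak K\subseteq\mathfrak M_2$ such that
\begin{equation}\label{gamma}
A\Gamma x-Bx\in\mathfrak N,\qquad\forall x\in\mathfrak M_1.
\end{equation}
Let $x\in\mathfrak M_1$ and $C\in\mathfrak A$. The vector $\Gamma(xC)-(\Gamma x)C$ lies in $PL^2(\mathcal M)^m$, and
\[
A\big(\Gamma(xC)-(\Gamma x)C\big)=\big(A\Gamma(xC)-BxC\big)-(A\Gamma x-Bx)C\in\mathfrak N.
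\]
Thus it lies in $\mathfrak K$. Consequently $\langle\Gamma(xC),y\rangle=\langle\Gamma x,yC^*\rangle$ for all $y\in\mathfrak M_2$. This says that $\Gamma$ is $\mathfrak A^{\rm op}$-Hankel for the right actions on $L^2(\mathcal M)^n$ and $L^2(\mathcal M)^m$.

By Theorem \ref{clt}, there is a contraction $X\in M_{m,n}(\mathcal M)$ with $Xx-\Gamma x\in\mathfrak K$ for all $x\in\mathfrak M_1$. In particular, $X$ maps $PL^2(\mathcal M)^n$ into $PL^2(\mathcal M)^m$, so its entries belong to $\mathfrak A$ by Corollary \ref{criterion}. By \eqref{gamma} and the definition of $\mathfrak K$, we have $AXx-Bx\in\mathfrak N$ for all $x\in\mathfrak M_1$.
\end{proof}

We can now prove Leech's theorem for subdiagonal algebras. The entries of $A$ and $B$ need not belong to $\mathfrak A$.

\begin{theorem}\label{leech}
Let $\mathfrak A$ be a subdiagonal algebra in a von Neumann algebra $\mathcal M$. For $A\in M_{l,m}(\mathcal M)$ and $B\in M_{l,n}(\mathcal M)$, the following are equivalent.

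{\rm(1)} $AX=B$ for some $X\in M_{m,n}(\mathfrak A)$ with $\|X\|\leq1$.

{\rm(2)} $BP_0B^*\leq AP_0A^*$.

{\rm(3)} $BP_1B^*\leq AP_1A^*$ and $BB^*\leq AA^*$.
\end{theorem}

\begin{proof}
By Proposition \ref{pick} with $\mathfrak N=\{0\}$, (1) implies (2) and the first inequality in (3). It clearly implies the second one. If (2) holds, the same proposition gives a contraction $X\in M_{m,n}(\mathfrak A)$ with $(AX-B)P_0=0$. The entries of $AX-B$ then annihilate $L^2(\mathfrak D)$, and they vanish by \eqref{standard}. Thus (2) implies (1).

Assume (3). Proposition \ref{pick} gives a contraction $Y\in M_{m,n}(\mathfrak A)$ with $(AY-B)P_1=0$. The projection onto $[H_0^2\mathcal M]$ commutes with the right action, so it is a projection $E\in\mathcal M$, and $(AY-B)E=0$. Put $F=I-E$. Since $FH_0^2=\{0\}$, Corollary \ref{criterion} shows that $\mathcal MF\subseteq\mathfrak A$. In particular, $E\in\mathfrak A$.

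The contraction $X_1=YE$ belongs to $M_{m,n}(\mathfrak A)$ and satisfies $AX_1=BE$. Put $D=(I-X_1X_1^*)^{1/2}$. Then
\[
(AD)(AD)^*=AA^*-BEB^*\geq BB^*-BEB^*=(BF)(BF)^*.
\]
By Douglas' lemma, $BF=ADZ$ for a contraction $Z\in M_{m,n}(\mathcal M)$. The entries of $X_2=DZF$ lie in $\mathcal MF\subseteq\mathfrak A$, and $AX_2=BF$. Hence $X=X_1+X_2\in M_{m,n}(\mathfrak A)$ satisfies $AX=B$. Since $EF=0$,
\[
XX^*=X_1X_1^*+X_2X_2^*\leq X_1X_1^*+D^2=I.\qedhere
\]
\end{proof}

Applying the theorem to $\mathfrak A^*$ and taking adjoints, we get the left-sided version.

\begin{corollary}\label{left}
For $A\in M_{m,l}(\mathcal M)$ and $B\in M_{n,l}(\mathcal M)$, the following are equivalent.

{\rm(1)} $XA=B$ for some $X\in M_{n,m}(\mathfrak A)$ with $\|X\|\leq1$.

{\rm(2)} $B^*(I-P_1)B\leq A^*(I-P_1)A$.

{\rm(3)} $B^*(I-P_0)B\leq A^*(I-P_0)A$ and $B^*B\leq A^*A$.
\end{corollary}

Now let $A$ be a column, let $B=\varepsilon I$, and write the row $\varepsilon^{-1}X$ as $(B_k)$. This gives the next corollary, in which infinite sums converge strongly.

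\begin{corollary}\label{interp}
Let $\{A_k:k\in\Lambda\}\subseteq\mathfrak A$ be a family for which $\sum_kA_k^*A_k$ is bounded, and let $\varepsilon>0$. The following are equivalent.

{\rm(1)} There is a family $\{B_k:k\in\Lambda\}\subseteq\mathfrak A$ with $\sum_kB_kA_k=I$ and $\sum_kB_kB_k^*\leq\varepsilon^{-2}I$.

{\rm(2)} $\sum_k\|(I-P_1)A_kx\|^2\geq\varepsilon^2\|(I-P_1)x\|^2$ for all $x\in L^2(\mathcal M)$.

{\rm(3)} $\sum_k\|(I-P_0)A_kx\|^2\geq\varepsilon^2\|(I-P_0)x\|^2$ and $\sum_k\|A_kx\|^2\geq\varepsilon^2\|x\|^2$ for all $x\in L^2(\mathcal M)$.
\end{corollary}

\begin{remark}
Corollary \ref{interp} extends \cite[Theorem 2.3]{ji1} to all subdiagonal algebras and makes its bound optimal. The inequality $\sum_k\|A_kx\|^2\geq\varepsilon^2\|x\|^2$ is assumed there for both $P_0$ and $P_1$. We see that it is redundant for $P_1$. It cannot be dropped for $P_0$, as the example $\mathfrak A=\mathcal M$, where $P_0=I$, shows.
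\end{remark}

\section{Interpolation for arbitrary nests in von Neumann algebras}

Let $\mathcal N$ be any totally ordered set of projections in $\mathcal M$ containing $0$ and $I$, and put
\[
{\rm alg}_{\mathcal M}\mathcal N=\{T\in\mathcal M:(I-Q)TQ=0,\ \forall Q\in\mathcal N\}.
\]
This algebra need not be subdiagonal, but it is an intersection of subdiagonal algebras. Because our bound does not depend on the algebra, it passes to the intersection. For $\mathcal M=\mathcal B(\mathcal H)$, see \cite{arv2,kmt}.

\begin{theorem}\label{nest}
Let $A\in M_{m,l}(\mathcal M)$ and $B\in M_{n,l}(\mathcal M)$. There is a contraction $X$ with entries in ${\rm alg}_{\mathcal M}\mathcal N$ and $XA=B$ if and only if
\begin{equation}\label{nestineq}
B^*(I-Q)B\leq A^*(I-Q)A,\qquad\forall Q\in\mathcal N.
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from $(I-Q)X=(I-Q)X(I-Q)$. Assume \eqref{nestineq}. Let $\mathcal F=\{0=Q_0<Q_1<\cdots<Q_r=I\}$ be a finite subset of $\mathcal N$, and put $E_j=Q_j-Q_{j-1}$. The algebra ${\rm alg}_{\mathcal M}\mathcal F$ is subdiagonal with respect to $T\mapsto\sum_jE_jTE_j$. Its space $H_0^2$ is $\bigoplus_{i<j}E_iL^2(\mathcal M)E_j$, so that
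\[
I-P_1=\sum_{j=1}^rL_{I-Q_{j-1}}R_{E_j}.
\]
The projections $R_{E_j}$ commute with all matrices over $\mathcal M$. Thus \eqref{nestineq} implies $B^*(I-P_1)B\leq A^*(I-P_1)A$. By Corollary \ref{left}, the set $\mathcal S_{\mathcal F}$ of contractions $X$ with entries in ${\rm alg}_{\mathcal M}\mathcal F$ and $XA=B$ is nonempty. These sets are compact in the weak operator topology and decrease as $\mathcal F$ increases. Any element of their intersection is a solution.
\end{proof}

For a column $A$ and $B=\varepsilon I$, this gives \cite[Theorem 3.1]{ji1} with the bound $\varepsilon^{-1}$ and with no restriction on the order type of the nest.

\section{The Toeplitz Corona theorem with the optimal bound}

We finally express the conditions of Section 4 in terms of Toeplitz operators.

\begin{theorem}\label{corona}
Let $\mathfrak A$ be a subdiagonal algebra in a von Neumann algebra $\mathcal M$, let $\{A_k:k\in\Lambda\}\subseteq\mathfrak A$ be a family of any cardinality, and let $\varepsilon>0$.

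{\rm(1)} Suppose that $\sum_kA_k^*A_k$ is bounded. Then
\begin{equation}\label{right}
\sum_{k\in\Lambda}\|t_{A_k}^*x\|^2\geq\varepsilon^2\|x\|^2,\qquad\forall x\in H^2,
\end{equation}
if and only if there is a family $\{B_k:k\in\Lambda\}\subseteq\mathfrak A$ such that
\[
\sum_{k\in\Lambda}B_kA_k=I\quad\mbox{and}\quad\Big\|\sum_{k\in\Lambda}B_kB_k^*\Big\|^{1/2}\leq\varepsilon^{-1}.
\]

{\rm(2)} Suppose that $\sum_kA_kA_k^*$ is bounded. Then
\begin{equation}\label{leftT}
\sum_{k\in\Lambda}\|T_{A_k}^*x\|^2\geq\varepsilon^2\|x\|^2,\qquad\forall x\in H^2,
\end{equation}
if and only if there is a family $\{B_k:k\in\Lambda\}\subseteq\mathfrak A$ such that
\[
\sum_{k\in\Lambda}A_kB_k=I\quad\mbox{and}\quad\Big\|\sum_{k\in\Lambda}B_k^*B_k\Big\|^{1/2}\leq\varepsilon^{-1}.
\]
\end{theorem}

\begin{proof}
(1) For $x\in H^2$, formula \eqref{adjoint} gives
\[
\|t_{A_k}^*x\|=\|P_0(xA_k^*)\|=\|(I-P_1)A_kx^*\|.
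\]
As $x$ runs through $H^2$, its adjoint runs through $(I-P_1)L^2(\mathcal M)$. Moreover $(I-P_1)A_k=(I-P_1)A_k(I-P_1)$. Hence \eqref{right} is equivalent to condition (2) of Corollary \ref{interp}, and the assertion follows.

(2) Let $A$ be the row with entries $A_k$. Since $P_0A_k^*=P_0A_k^*P_0$,
\[
\langle AP_0A^*x,x\rangle=\sum_k\|T_{A_k}^*P_0x\|^2,\qquad\forall x\in L^2(\mathcal M).
\]
Thus \eqref{leftT} is equivalent to $\varepsilon^2P_0\leq AP_0A^*$. Apply Theorem \ref{leech} with $B=\varepsilon I$, and take for $B_k$ the entries of the column $\varepsilon^{-1}X$.
\end{proof}

\begin{remark}
Since the theorem is an equivalence, its bound is optimal for each individual family. Whenever \eqref{bezout} has a bounded row $(B_k)$ over $\mathfrak A$ as a solution, there is such a solution of least norm, and
\[
\min\Big\|\sum_kB_kB_k^*\Big\|=\Big(\inf_{x\in H^2,\ \|x\|=1}\ \sum_k\|t_{A_k}^*x\|^2\Big)^{-1}.
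\]
In particular, under the hypotheses of \cite[Theorem 5.3]{ji1} one may take $\|B_k\|\leq\varepsilon^{-1}$ for all $k$, whatever the number and the norms of the $A_k$. Theorem \ref{corona} also applies to the analytic algebra of every flow that preserves a faithful normal state, periodic or not, since such algebras are subdiagonal \cite{lm}.
\end{remark}

\end{document}
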